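\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\dfn#1{{\em #1}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\AC}{\mathcal{AC}}

\begin{document}

\title[Twisted sums and contact geometry]{Twisted sums and contact geometry:\\ non-destabilizable open book decompositions\\ of the tight contact 3-sphere in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that whenever $2g+n\geq 5$, the tight contact structure on $S^3$ has infinitely many non-destabilizable open books whose page has genus $g$ and $n$ boundary components. Their monodromies are pseudo-Anosov products of right handed Dehn twists. This answers a question of Etnyre and Li. Apart from the disk, the range is sharp for products of right handed twists. For arbitrary monodromies it is sharp with the possible exception of one page, the twice-punctured torus.
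\end{abstract}

\maketitle

\section{Introduction}

In the Giroux correspondence, the open books supporting a given contact structure are related by positive stabilization, so it is natural to look for those that are not stabilizations. For the tight contact structure on $S^3$ the bindings are the strongly quasipositive fibered links \cite{Hedden}, and to destabilize is to deplumb a Hopf band. Baader and Ishikawa \cite{BI} asked whether this is always possible when the page is not a disk.

Fibered knots that are not Hopf plumbings go back to Melvin and Morton \cite{MeMo}. Baader and Misev \cite{BaMi} construct families of fiber surfaces that are not Hopf plumbings using Stallings twists, which are not available in a tight manifold. In the tight case, as recounted in \cite{EL}, Baker, Etnyre and Van Horn-Morris \cite{BEV} and Wand found genus two open books that cannot be reduced to the disk by destabilizations. This yields a non-destabilizable open book of genus one or two, without deciding which. Etnyre and Li \cite{EL} settled the planar case: they gave one non-destabilizable example with $n$ binding components for each $n\geq5$, and showed that there are none with $2\leq n\leq 4$. They asked what happens in genus one and in higher genus.

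We answer their question. Write $\Sigma_{g,n}$ for the compact oriented surface of genus $g$ with $n\geq1$ boundary components, and call a monodromy \dfn{positive} if it is a product of right handed Dehn twists.

\begin{theorem}\label{thm1}
If $2g+n\geq5$, then infinitely many pairwise inequivalent open books with page $\Sigma_{g,n}$ support the tight contact structure on $S^3$ and do not destabilize. Their monodromies can be taken to be positive and pseudo-Anosov.
\end{theorem}

In particular, for each $g\geq 2$ there are infinitely many hyperbolic strongly quasipositive fibered knots of genus $g$ from whose fiber no Hopf band can be deplumbed. There are infinitely many such links of genus one with any number $n\geq3$ of components.

For smaller pages we have a converse. Recall that $\Sigma_{1,2}$ is the double cover of the disk branched at four points, so every $4$--braid lifts to a mapping class of it.

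\begin{theorem}\label{thm2}
Let $(\Sigma_{g,n},\phi)$ support the tight contact structure on $S^3$, with $2\leq 2g+n\leq4$. If $(g,n)=(1,2)$, assume that $\phi$ is positive or is the lift of a $4$--braid. Then the open book destabilizes.
\end{theorem}

The new case here is $(g,n)=(1,2)$. The two theorems give the following classification.

\begin{corollary}
Let $\Sigma$ be a compact oriented surface with boundary, other than the disk. The tight $S^3$ has a non-destabilizable open book with page $\Sigma$ and positive monodromy if and only if $\chi(\Sigma)\leq-3$. If $\Sigma\neq\Sigma_{1,2}$, the same holds without the words ``and positive monodromy''.
\end{corollary}

We have not been able to remove the extra hypothesis in Theorem~\ref{thm2}, so one case remains open.

\begin{question}
Can the tight $S^3$ be supported by a non-destabilizable open book with page $\Sigma_{1,2}$? Its monodromy could be neither positive nor the lift of a braid.
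\end{question}

Our main tool is the \dfn{twisted sum}. We take the boundary sum of two open books and conjugate one of the two monodromies by a large power of a Dehn twist along a curve that runs through both pages. This does not change the 3--manifold. The operation is a case of Harer's twisting \cite{Harer}, and it is modeled on the exchange move of Birman and Menasco \cite{BM}, which Fiedler \cite{Fiedler} iterated to obtain infinitely many $4$--braid representatives of the unknot. As in \cite{EL}, we obstruct destabilization by showing that every arc meets its image. To do so we play ping-pong with Behrstock's inequality, in the manner of \cite{Mangahas}.

\section{Background and preliminary notions}

In this section we fix conventions for open books, recall annular projections, and use them to bound intersection numbers from below.

\subsection{Open book decompositions}

Mapping classes fix the boundary pointwise and are composed as functions, and $\tau_a$ is the right handed twist along $a$. The manifold $M_{(\Sigma,\phi)}$ is the mapping torus of $\phi$ with the circle over each point of $\partial\Sigma$ collapsed. See \cite{Etnyre} for the basic theory.

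An open book with positive monodromy supports a Stein fillable, hence tight, contact structure, and $S^3$ has only one tight contact structure \cite{El92}. If an open book is a stabilization, then the co-core $\alpha$ of the stabilizing handle and its image $\phi(\alpha)$ can be given disjoint interiors by an isotopy fixing endpoints. Conversely, an open book for the tight $S^3$ destabilizes if some homologically essential arc has this property \cite[Lemma~1.4 and Theorem~1.5]{EL}.

It is convenient to replace arcs by closed curves. Suppose $\chi(\Sigma)<0$. Let $\widehat\Sigma$ be the double of $\Sigma$, and extend mapping classes of $\Sigma$ to $\widehat\Sigma$ by the identity. A \dfn{curve} is an isotopy class of essential simple closed curves in $\widehat\Sigma$. Two curves \dfn{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive, and are \dfn{disjoint} otherwise. A curve \dfn{cuts} a subsurface if it cannot be isotoped off it.

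\begin{lemma}\label{lem:double}
If $(\Sigma,\phi)$ destabilizes, then some curve $x$ that cuts $\Sigma$ satisfies $i(x,\phi(x))\leq1$.
\end{lemma}

\begin{proof}
Let $x=\alpha\cup\bar\alpha$ be the double of the co-core $\alpha$. It cuts $\Sigma$ because $\alpha$ is essential. The curves $x$ and $\phi(x)=\phi(\alpha)\cup\bar\alpha$ share the arc $\bar\alpha$ and are otherwise disjoint. Pushing one off the other along $\bar\alpha$ leaves at most one intersection point.
\end{proof}

\subsection{Annular projections}

For curves $x,y$ that cross a curve $a$, let $d_a(x,y)$ be the diameter of the union of their projections to the arc complex of the annular cover associated to $a$ \cite[Section~2.4]{MM2}. This function is symmetric, satisfies the triangle inequality, and is natural under mapping classes. There is a constant $B>0$ with the following properties.
\begin{enumerate}
\item[(A1)] $d_a(x,y)\leq i(x,y)+B$.
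\item[(A2)] $d_a(x,\tau_a^N(x))\geq|N|-B$.
\item[(A3)] If $a,b,x$ pairwise cross, then $d_a(x,b)\leq B$ or $d_b(x,a)\leq B$.
\item[(A4)] Given $x$ and $y$, only finitely many $a$ have $d_a(x,y)>B$.
\end{enumerate}
The first two are elementary, (A3) is Behrstock's inequality \cite[Theorem~4.3]{Behrstock}, and for (A4) see \cite{MM2} or \cite[Section~5]{BBF}.

We also use the following inequality \cite[Proposition~3.4]{FM}. If $T$ is the product of the twists along disjoint curves $a_1,\dots,a_m$, then
\begin{equation}\label{eq:twist}
\Big|\,i(T^{\pm1}(x),y)-\sum_j i(a_j,x)\,i(a_j,y)\Big|\leq i(x,y).
\end{equation}

\subsection{A bound on intersection numbers}

\begin{lemma}\label{lem:chain}
Let $c_j$, $j\in\Z$, be curves such that consecutive ones cross and $d_{c_j}(c_{j-1},c_{j+1})\geq L>3B$ for all $j$. Let $\phi$ be a mapping class with $\phi(c_j)=c_{j+2}$ for all $j$, and let $x$ be a curve.
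\begin{enumerate}
\item If $x$ crosses at least one of any two consecutive $c_j$, then $i(x,\phi^k(x))\geq L-3B$ for all $k\geq1$.
\item If $x$ crosses at least one of any three consecutive $c_j$, then the same bound holds for all $k\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a curve $y$ crosses $c_j$. Say that $y$ is \dfn{behind} $c_j$ if $d_{c_j}(y,c_{j-1})\leq B$, and \dfn{ahead of} $c_j$ if $d_{c_j}(y,c_{j+1})\leq B$. It cannot be both. If $y$ is behind $c_j$ and $y'$ is ahead of $c_j$, then
\begin{equation}\label{eq:far}
d_{c_j}(y,y')\geq L-2B>B\qquad\text{and}\qquad i(y,y')\geq L-3B.
\end{equation}
If $y$ crosses $c_j$ and is not ahead of it, then $y$ crosses $c_{j+1}$ by (A1), and is behind $c_{j+1}$ by (A3). In particular a curve behind $c_j$ is behind every later curve. Symmetrically, a curve ahead of $c_j$ is ahead of every earlier curve.

Applying this to the $c_j$ themselves, we see that they pairwise cross, and so are distinct, and that $c_0$ is ahead of $c_j$ for $j<0$ and behind $c_j$ for $j>0$. By \eqref{eq:far} and (A4), no curve is behind all the $c_j$, and no curve is ahead of all of them.

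For (1), we claim that for some $j$ the curve $x$ is ahead of $c_{j-1}$ and behind $c_{j+1}$. If $x$ is disjoint from some $c_j$, then it crosses $c_{j\pm1}$ and the claim follows from (A1). Suppose instead that $x$ crosses every $c_j$. It is ahead of at least one of them, since otherwise it would be behind them all. So there is a last curve $c_{j-1}$ that it is ahead of, and then it is behind $c_{j+1}$. This proves the claim. Now $\phi^k(x)$ is ahead of $c_{j-1+2k}$, and hence of $c_{j+1}$ when $k\geq1$, so \eqref{eq:far} applies.

For (2), we may assume that $x$ is disjoint from $c_j$ and $c_{j+1}$. It then crosses $c_{j-1}$ and $c_{j+2}$, and by (A1) it is ahead of the former and behind the latter. For $k\geq2$ the curve $\phi^k(x)$ is ahead of $c_{j+2}$, and \eqref{eq:far} applies again.
\end{proof}

\section{Twisted sums of open book decompositions}\label{sec:sum}

In this section we define twisted sums, identify the manifolds they describe, and explain how the summands will be chosen.

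\subsection{The construction}

Let $(\Sigma_1,\phi_1)$ and $(\Sigma_2,\phi_2)$ be open books. Form the boundary sum $\Sigma=\Sigma_1\natural\Sigma_2$ by identifying an interval of $\partial\Sigma_1$ with an interval of $\partial\Sigma_2$, and call the resulting arc $s$. Extend each $\phi_i$ to $\Sigma$ by the identity. Fix two interior points $p,p'$ of $s$, and for each $i$ an essential arc $e_i\subset\Sigma_i$ joining them. Set
\[
c=e_1\cup e_2,\qquad \tau=\tau_c,\qquad \Phi_N=\phi_1\,\tau^N\phi_2\,\tau^{-N}\quad(N\in\Z).
\]
We call $(\Sigma,\Phi_N)$ a \dfn{twisted sum}. If $\phi_1$ and $\phi_2$ are positive, then so is $\Phi_N$.

\begin{lemma}\label{lem:mfd}
For every $N$ we have $M_{(\Sigma,\Phi_N)}\cong M_{(\Sigma_1,\phi_1)}\#M_{(\Sigma_2,\phi_2)}$.
\end{lemma}

\begin{proof}
For $N=0$ this is standard. Build $M=M_{(\Sigma,\Phi_0)}$ from $\Sigma\times\R/\Z$ by cutting and regluing by $\phi_2$ at level $1/4$ and by $\phi_1$ at level $3/4$, and then collapsing the boundary circles. We obtain $M_{(\Sigma,\Phi_N)}$ by also inserting $\tau^{-N}$ at level $0$ and $\tau^N$ at level $1/2$. For $N\neq 0$ this amounts to $1/N$ surgery on $c\times\{0\}$ and $-1/N$ surgery on $c\times\{1/2\}$, measured with respect to the page framings.

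Let $s_p$ and $s_{p'}$ be the disjoint subarcs of $s$ that run from $p$ and $p'$ to $\partial\Sigma$. Each of $s_p\times\R/\Z$ and $s_{p'}\times\R/\Z$ gives a disk in $M$. Since $\phi_2$ is the identity on $e_1$ and $\phi_1$ is the identity on $e_2$, we also have rectangles $e_1\times[0,1/2]$ and $e_2\times[1/2,1]$. Each disk is attached to one vertical side of each rectangle. The union of the four pieces is an embedded annulus $A$ with boundary $c\times\{0,1/2\}$.

The arcs $s_p$ and $s_{p'}$ leave $c$ on the same side, which we call the outer side. Follow the direction pointing into $A$ along $c\times\{0\}$. It points up along $e_1$ and down along $e_2$, and at $p$ and $p'$ it passes from one to the other through the outer side. It never points to the inner side, so $A$ induces the page framing. The same holds along $c\times\{1/2\}$. Surgeries with coefficients $1/N$ and $-1/N$ on the two boundary components of an annulus, framed by that annulus, cancel.
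\end{proof}

\subsection{Admissible summands}

For a surface $F$ other than a disk, annulus or pair of pants, let $\AC(F)$ be the arc and curve graph. Its vertices are the essential arcs and non-peripheral simple closed curves in $F$, up to isotopies that may move endpoints along the boundary, and its edges join disjoint representatives. Vertices that meet in at most one point have distance at most $3$.

We call the summand $(\Sigma_i,\phi_i,e_i)$ \dfn{admissible} if it is of one of the following two types.
\begin{enumerate}
\item[(P)] $\Sigma_i$ is a pair of pants with boundary components $u,v,w$, where $s\subset w$, and $\phi_i=\tau_v\tau_w$. The arc $e_i$ separates $u$ from $v$, and $u$ lies on the same side of $e_i$ as the segment of $s$ between $p$ and $p'$.
\item[(F)] $\Sigma_i$ is not a disk, annulus or pair of pants, and $e_i$ and $\phi_i(e_i)$ have distance at least $6$ in $\AC(\Sigma_i)$.
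\end{enumerate}
The open book in (P) is the boundary sum of two positive Hopf bands, so it is an open book for $S^3$.

\begin{lemma}\label{lem:far}
If $\phi_i$ moves the isotopy class of some non-peripheral simple closed curve in $\Sigma_i$, then $e_i$ can be chosen so that {\rm(F)} holds.
\end{lemma}

\begin{proof}
The class $\phi_i$ acts nontrivially on the space of projective measured laminations of $\Sigma_i$. Attracting laminations of pseudo-Anosov classes are dense in this space and uniquely ergodic \cite{FLP}. So some pseudo-Anosov $\psi$ has an attracting lamination $\lambda$ such that $\lambda$ and $\phi_i(\lambda)$ have different supports.

The graph $\AC(\Sigma_i)$ is equivariantly quasi-isometric to the curve graph, which for $\Sigma_{1,1}$ and $\Sigma_{0,4}$ means the Farey graph. It is therefore hyperbolic \cite{MM1}, and its boundary is the space of minimal filling laminations \cite{Klarreich}. Take any essential arc $e$ from $p$ to $p'$. The sequences $\psi^k(e)$ and $\phi_i\psi^k(e)$ converge to the distinct boundary points $\lambda$ and $\phi_i(\lambda)$, so the distance between them tends to infinity. Set $e_i=\psi^k(e)$ with $k$ large.
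\end{proof}

\section{Non-destabilizable open book decompositions of $S^3$}

This section contains the proof of Theorem~\ref{thm1}. We keep the notation of Section~\ref{sec:sum}. The main step is the following estimate.

\begin{theorem}\label{thm:int}
Suppose that both summands are admissible. There is a constant $C$ such that, for all sufficiently large $|N|$, every curve $x$ that cuts $\Sigma$ satisfies
\[
i(x,\Phi_N(x))\geq2\qquad\text{and}\qquad i(x,\Phi_N^k(x))\geq|N|-C\quad\text{for all }k\geq2.
\]
\end{theorem}

We first deduce Theorem~\ref{thm1} from it.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Every surface $F$ with $\chi(F)<0$ is the page of an admissible summand that is an open book for $S^3$ with positive monodromy. If $F$ is a pair of pants, use (P). If $F$ has positive genus, use a boundary sum of right handed trefoil fibers and positive Hopf bands. If $F$ is a disk with $m\geq3$ holes, twist once around each hole except the second, and once along a curve enclosing the first two holes; this is an iterated stabilization of the disk. In the last two cases the monodromy moves a non-peripheral curve, so Lemma~\ref{lem:far} applies.

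If $n\geq3$, write $\Sigma_{g,n}=\Sigma_{g,n-2}\natural\Sigma_{0,3}$. If $n\leq2$, then $g\geq2$ and we write $\Sigma_{g,n}=\Sigma_{g-1,n}\natural\Sigma_{1,1}$. Since $2g+n\geq5$, both summands have negative Euler characteristic. Give them the admissible data just described.

By Lemma~\ref{lem:mfd}, $(\Sigma_{g,n},\Phi_N)$ is an open book for $S^3$. Its monodromy is positive, so it supports the tight contact structure. For large $|N|$ it does not destabilize, by Theorem~\ref{thm:int} and Lemma~\ref{lem:double}. The second inequality in Theorem~\ref{thm:int} shows that $\Phi_N$ has no periodic non-peripheral curve, so $\Phi_N$ is pseudo-Anosov. It also shows that the minimum of $i(x,\Phi_N^2(x))$ over non-peripheral curves $x\subset\Sigma_{g,n}$ tends to infinity with $|N|$. This minimum is invariant under conjugation by diffeomorphisms of the page, so infinitely many of these open books are distinct.
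\end{proof}

To prove Theorem~\ref{thm:int} we need to understand the curves disjoint from $c$. Fix a hyperbolic metric on $\widehat\Sigma$ and represent all curves by geodesics. Then
\[
\Sigma=F_1\cup\Pi\cup F_2,
\]
where $F_i$ is a copy of $\Sigma_i$ with geodesic boundary and $\Pi$ is a pair of pants. The boundary of $\Pi$ consists of curves $w_1\subset\partial F_1$ and $w_2\subset\partial F_2$ and one component of $\partial\Sigma$. The class $\phi_i$ fixes every curve that does not cut $F_i$. The curve $c$ meets $F_i$ in a copy of $e_i$. It meets $\Pi$ in two arcs from $w_1$ to $w_2$, and these cut off a rectangle $Z\subset\Pi$ corresponding to the segment of $s$ between $p$ and $p'$.

\begin{lemma}\label{lem:adm}
Suppose that both summands are admissible, and let $\{i,j\}=\{1,2\}$. Then $c$ crosses $\phi_i^{\pm1}(c)$. Moreover, every curve $x$ disjoint from $c$ has the following properties.
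\begin{enumerate}
\item If $x$ cuts $\Sigma$, then it cuts $F_1$ or $F_2$.
\item If $x$ is disjoint from $\phi_i(c)$ or from $\phi_i^{-1}(c)$, then it does not cut $F_i$.
\item If $x$ cuts $F_i$ but not $F_j$, then $i(x,\phi_i(x))\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x$ cuts $\Sigma$ but cuts neither $F_1$ nor $F_2$. Then $x$ is $w_1$ or $w_2$, or it contains an arc of $\Pi$ separating $w_1$ from $w_2$. In each case $x$ crosses $c$. This proves (1).

Suppose the $i$th summand has type (F). If $c$ and $\phi_i^{\pm1}(c)$ were disjoint, then $e_i$ and $\phi_i(e_i)$ would have distance at most $1$. If $x$ cuts $F_i$, let $z$ be a component of $x\cap F_i$. It is a vertex of $\AC(F_i)$ disjoint from $e_i$. If $x$ were also disjoint from $\phi_i^{\pm1}(c)$, then $e_i$ and $\phi_i(e_i)$ would have distance at most $2$. If $i(x,\phi_i(x))\leq1$, then $z$ and $\phi_i(z)$ would have representatives meeting at most once, so $e_i$ and $\phi_i(e_i)$ would have distance at most $1+3+1$. Each of these contradicts (F).

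Now suppose the $i$th summand has type (P), so that $w=w_i$. We have $i(c,v)=0$ and $i(c,w)=2$, so $i(c,\phi_i^{\pm1}(c))=4$ by \eqref{eq:twist}. In (2), the inequality \eqref{eq:twist} gives $i(x,w)=0$. Every essential arc of $F_i$ with both endpoints on $u\cup v$ meets $e_i$, so $x$ does not cut $F_i$.

In (3), each arc of $x\cap F_i$ is disjoint from $e_i$, and so joins $w$ to one of $u$, $v$, $w$. An arc from $u$ to $w$ would continue into the rectangle $Z$. It could not leave $Z$ through $c$ or through $w_j$, and it could not return to $w$ without forming a bigon. So there is no such arc, and $i(x,v)+i(x,w)\geq2$. By \eqref{eq:twist},
\[
i(x,\phi_i(x))=i(x,v)^2+i(x,w)^2\geq2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Write $\Phi=\Phi_N$. Define $c_0=c$, $c_1=\phi_1(c)$ and $c_{j+2}=\Phi(c_j)$ for $j\in\Z$. Then
\[
c_{-1}=\tau^N\phi_2^{-1}(c)\qquad\text{and}\qquad c_2=\phi_1\tau^N\phi_2(c).
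\]
Consecutive curves cross by Lemma~\ref{lem:adm}. Furthermore
\[
d_{c_0}(c_{-1},c_1)=d_c\big(\tau^N\phi_2^{-1}(c),\phi_1(c)\big),\qquad
d_{c_1}(c_0,c_2)=d_c\big(\phi_1^{-1}(c),\tau^N\phi_2(c)\big).
\]
By (A2) and the triangle inequality, both are at least $L=|N|-C_0$ for a constant $C_0$ independent of $N$. Take $|N|$ so large that $L\geq 3B+2$. Then Lemma~\ref{lem:chain} applies to the sequence $c_j$.

Let $x$ cut $\Sigma$. Replacing $x$ by its image under a power of $\Phi$ changes neither this hypothesis nor the numbers we are estimating.

We claim that $x$ is not disjoint from three consecutive $c_j$. Otherwise we may assume that they are $c_{-1},c_0,c_1$ or $c_0,c_1,c_2$. In the first case $x$ is fixed by $\tau$, so it is disjoint from $\phi_2^{-1}(c)$, $c$ and $\phi_1(c)$. In the second case $\phi_1^{-1}(x)$ is similarly disjoint from $\phi_1^{-1}(c)$, $c$ and $\phi_2(c)$. Both contradict parts (1) and (2) of Lemma~\ref{lem:adm}. The second inequality of the theorem now follows from Lemma~\ref{lem:chain}(2), with $C=C_0+3B$.

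The first inequality follows from Lemma~\ref{lem:chain}(1) unless $x$ is disjoint from two consecutive $c_j$. We may assume that these are $c_0,c_1$ or $c_{-1},c_0$. In either case $\tau(x)=x$.

If $x$ is disjoint from $c_0$ and $c_1$, then by Lemma~\ref{lem:adm} it cuts $F_2$ but not $F_1$. Hence $\phi_1(x)=x$ and
\[
i(x,\Phi(x))=i\big(\tau^{-N}\phi_1^{-1}(x),\phi_2\tau^{-N}(x)\big)=i(x,\phi_2(x))\geq2.
\]
If $x$ is disjoint from $c_{-1}$ and $c_0$, then it is disjoint from $\phi_2^{-1}(c)$, so it cuts $F_1$ but not $F_2$. Hence $\Phi(x)=\phi_1(x)$, and again $i(x,\Phi(x))\geq2$.
\end{proof}

\section{Destabilizable open book decompositions of $S^3$}

This section contains the proof of Theorem~\ref{thm2}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
The planar case is \cite[Theorem~1.2]{EL}. The genus one fibered knots in $S^3$ are the two trefoils and the figure eight knot. Only the right handed trefoil supports the tight contact structure, and its open book destabilizes. The page $\Sigma_{1,2}$ is treated in Lemmas~\ref{lem:braid} and~\ref{lem:pos} below.
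\end{proof}

From now on $\Sigma=\Sigma_{1,2}$. We view it as a neighborhood of a chain of three curves $a_1,a_2,a_3$, where $\tau_{a_i}$ is the lift of the braid generator $\sigma_i$. We use two classical facts about the free group of rank two.
\begin{enumerate}
\item[(G1)] If $\langle x,y\mid W\rangle\cong\Z$, then $W$ is primitive, that is, part of a basis (Whitehead; see \cite[Proposition~II.5.10]{LS}).
\item[(G2)] A cyclically reduced primitive word does not contain both a generator and its inverse \cite{CMZ}.
\end{enumerate}

\begin{lemma}\label{lem:braid}
If $\phi$ is the lift of a $4$--braid and $(\Sigma,\phi)$ supports the tight contact structure on $S^3$, then $(\Sigma,\phi)$ destabilizes.
\end{lemma}

\begin{proof}
\textbf{Step 1: splitting along a torus.}
Let $\phi$ be the lift of $\beta$. The double cover of $S^3$ branched along the closure of $\beta$ is $S^3$, so this closure is the unknot \cite{Waldhausen}. Birman and Menasco \cite{BM} proved that every closed braid representing the unknot can be reduced to the $1$--braid by conjugations, destabilizations and exchange moves. Thus $\beta$ is conjugate to $U\sigma_3^{\pm1}$ or to $U\sigma_3V\sigma_3^{-1}$, with $U,V\in\langle\sigma_1,\sigma_2\rangle$. In the second case we conjugate by $\sigma_1\sigma_2$. In both cases we may then assume that
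\[
\beta\in\langle\sigma_1,\sigma_2\rangle\cdot\langle\sigma_2,\sigma_3\rangle.
\]
Put $c=a_2$ and write $\Sigma=A\cup h_1\cup h_2$, where $A$ is an annular neighborhood of $c$ and $h_1,h_2$ are 1--handles along $a_1,a_3$. Then $\phi=\phi_1\phi_2$, with $\phi_i$ supported in the one-holed torus $T_i=A\cup h_i$. Let $\alpha_i$ be the co-core of $h_i$.

As before, build $S^3$ from $\Sigma\times\R/\Z$ by inserting $\phi_2$ at level $1/4$ and $\phi_1$ at level $3/4$. It is the union of
\[
X_1=(T_1\times[\tfrac12,1])\cup(h_1\times[0,\tfrac12])\quad\text{and}\quad
X_2=(T_2\times[0,\tfrac12])\cup(h_2\times[\tfrac12,1]).
\]
Their common boundary consists of $A\times\{0,\frac12\}$ together with a disk for each foot of $h_1$ and $h_2$. It is a torus containing $c=c\times\{0\}$, and it induces the page framing on $c$.

Each $X_i$ is a genus two handlebody with a 2--handle attached along $\alpha_i\cup\phi_i(\alpha_i)$. Slide the endpoints of $\alpha_i$ to a base point on $\partial T_i$, and choose a standard basis $x,y$ of $\pi_1(T_i)$, with boundary word $xyx^{-1}y^{-1}$, in which $x$ is represented by $\alpha_i$. Then
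\[
\pi_1(X_i)=\langle x,y\mid x^{-1}\phi_i(x)\rangle.
\]
The curve $c$ is freely homotopic to $x^{\pm1}$. So the Dehn filling of $X_i$ along $c$ has cyclic fundamental group $\Z/q_i\Z$, where $q_i\geq0$ is the absolute value of the exponent sum of $y$ in $\phi_i(x)$.

\smallskip\noindent
\textbf{Step 2: if $X_i$ is a solid torus and $q_i=1$, then the open book destabilizes.}
The mapping class group of $T_i$ is generated by
\[
\lambda\colon(x,y)\mapsto(x,yx)\qquad\text{and}\qquad\rho\colon(x,y)\mapsto(xy^{-1},y).
\]
Let $\Delta=\lambda\rho\lambda$, so that $\Delta(x)=y^{-1}$ and $\Delta(y)=yxy^{-1}$. The kernel of the action on homology is generated by the central element $\Delta^4$, which is conjugation by $z=yxy^{-1}x^{-1}$. A matrix in $SL_2(\Z)$ with lower left entry $\pm1$ can be reduced to the matrix of $\Delta^{\pm1}$ by multiplying on both sides by powers of the matrix of $\lambda$. Since $q_i=1$, it follows that $\phi_i=\lambda^m\Delta^r\lambda^{m'}$ with $r$ odd.

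The word $x^{-1}\phi_i(x)=\lambda^m(x^{-1}\Delta^r(x))$ is primitive by (G1). Applying $\Delta^{-r}$ and inverting if $r<0$, we see that $x^{-1}\Delta^{|r|}(x)$ is primitive. For $h\geq0$ we have the reduced words
\[
\Delta^{4h+1}(x)=z^hy^{-1}z^{-h},\qquad \Delta^{4h+3}(x)=z^h\,yxyx^{-1}y^{-1}\,z^{-h}.
\]
If $|r|\geq3$, then $\Delta^{|r|}(x)$ begins with $y$ and ends with $y^{-1}$, so $x^{-1}\Delta^{|r|}(x)$ violates (G2). Hence $r=\pm1$.

The loops $x$ and $y$ have disjoint interiors and $\lambda$ fixes $x$, so $\alpha_i$ and $\phi_i(\alpha_i)$ have disjoint interiors. The other factor of $\phi$ fixes $\alpha_i$, so $\alpha_i$ and $\phi(\alpha_i)$ also have disjoint interiors. As $\alpha_i$ is homologically essential, the open book destabilizes.

\smallskip\noindent
\textbf{Step 3: the rotation number of $c$.}
Since $c$ is non-separating, we may take it to be Legendrian, with contact framing equal to the page framing \cite{Etnyre}. We claim that $\rot(c)=0$.

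Consider vector fields $R$ that are positively transverse to the pages and positively tangent to the binding. The Reeb field is one of them. For each such $R$, the tangent vector of $c$ is a nowhere zero section of $TS^3/R$ along $c$, and so has a relative Euler number on a Seifert surface. These vector fields form a convex set, so this number does not depend on $R$, and it equals $\rot(c)$. The deck involution of the branched cover preserves the orientation of $S^3$, preserves this set of vector fields, and carries $c$ to itself with the opposite orientation. Hence $\rot(c)=-\rot(c)$.

\smallskip\noindent
\textbf{Step 4: the knot type of $c$.}
Assume that the open book does not destabilize. Every torus in $S^3$ bounds a solid torus, so we may suppose that $X_1$ is a solid torus, with core $K$. The curve $c\subset\partial X_1$ has slope $p/q$, where $q=q_1$ and $|p|=q_2$, and $\tb(c)=pq$.

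If $q=0$, then $c$ is an unknot with $\tb(c)=0$, contradicting tightness. Step~2 excludes $q=1$. So $q\geq2$, and $c$ is the $(p,q)$--cable of $K$. By Step~1, the non-integral $p/q$ surgery on $K$ has cyclic fundamental group. The cyclic surgery theorem \cite{CGLS} then says that $K$ is the unknot or a torus knot. If $K$ is the unknot, then $X_2$ is also a solid torus, and Step~2 gives $|p|\geq2$. There are three cases.

\emph{Case 1: $K$ is the unknot and $p>0$, or $K$ is a positive torus knot.} For the $(k,l)$ torus knot we have $p=qkl\pm1$ by \cite{Moser}, and $2g(K)-1=kl-k-l$. So in both situations $p>q(2g(K)-1)$. By the formula for the genus of a cable,
\[
2g(c)-1=q(2g(K)-1)+pq-p<pq=\tb(c).
\]
This contradicts the Bennequin inequality.

\emph{Case 2: $K$ is the unknot and $p<0$.} Exchanging $X_1$ and $X_2$ if necessary, we may assume that $|p|>q$. By \cite{EH1}, a Legendrian negative $(p,q)$ torus knot with $\tb=pq$ has rotation number $\pm(|p|-q-2qm)$ for some integer $m$.

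\emph{Case 3: $K$ is a negative torus knot.} Then $K$ is Legendrian simple \cite{EH1} and uniformly thick \cite[Theorem~1.2]{EH2}. For such knots, Theorems~3.2 and~3.6 of \cite{EH2} say the following. If $p/q$ exceeds the maximal Thurston--Bennequin number of $K$, then every Legendrian $(p,q)$--cable has $\tb<pq$. If $p/q$ is less than that number, then every Legendrian $(p,q)$--cable with $\tb=pq$ has rotation number $\pm(p+qm)$ for some integer $m$.

In Cases 2 and 3 we obtain $\rot(c)\equiv\pm p\not\equiv0\pmod q$, contradicting Step~3.
\end{proof}

\begin{lemma}\label{lem:pos}
If $\phi$ is positive and $M_{(\Sigma,\phi)}=S^3$, then $(\Sigma,\phi)$ destabilizes.
\end{lemma}

\begin{proof}
We begin with the filling argument used for planar pages in \cite{EL}. A null-homologous essential curve in $\Sigma$ bounds a one-holed torus, so the twist along it is a product of twelve right handed twists along non-separating curves. We may thus assume that all curves in a positive factorization of $\phi$ are homologically nontrivial. The associated Lefschetz fibration is a Stein filling of $S^3$, and hence a 4--ball \cite{El90}. So there are exactly three curves, and they form a basis of $H_1(\Sigma)$. In particular at most one of them is boundary parallel.

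The mapping class group of $\Sigma$ is generated by the $\tau_{a_i}$ and the central boundary twists, and it acts transitively on non-separating curves \cite{FM}. So every twist along a non-separating curve is the lift of a braid. If none of the three curves is boundary parallel, then Lemma~\ref{lem:braid} applies.

Otherwise $\phi=\tau_\delta\tau_a\tau_b$, where $\delta$ is parallel to a binding component $K$, and $a$ and $b$ have algebraic intersection number $\pm1$. It suffices to show that $i(a,b)=1$. For then the complement of a neighborhood of $a\cup b$ is a pair of pants, and an arc in it joining the two components of $\partial\Sigma$ meets $\delta$ once and is a stabilizing arc.

Cap off the boundary component $K$. In the resulting one-holed torus $a$ and $b$ meet once, so we obtain the trefoil open book for $S^3$. Capping off is a nontrivial surgery on $K$, so $K$ is the unknot \cite{GL}. The manifold $M_{(\Sigma,\tau_a\tau_b)}$ is also obtained by surgery on $K$, so its fundamental group is cyclic. This group surjects onto that of the corresponding Lefschetz fibration, namely
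\[
G=\pi_1(\Sigma)/\langle\!\langle a,b\rangle\!\rangle.
\]

Cut $\Sigma$ along $a$ to obtain a four-holed sphere with new boundary components $a_+$ and $a_-$. Filling these in gives an annulus. The group $\pi_1(\Sigma)/\langle\!\langle a\rangle\!\rangle$ is free on the core $d$ of this annulus and a generator $t$ that records crossings of $a$. With $b$ in minimal position and $m=i(a,b)$, the curve $b$ spells a word
\[
W=t^{\epsilon_1}d^{n_1}\cdots t^{\epsilon_m}d^{n_m},\qquad \epsilon_j=\pm1,\quad \sum_j\epsilon_j=\pm1.
\]
The group $G=\langle d,t\mid W\rangle$ is cyclic and has infinite abelianization, so $W$ is primitive by (G1).

Suppose that $m>1$. Then both signs occur among the $\epsilon_j$. The cyclic sign changes correspond to the arcs of $b$ with both ends on $a_+$ or both ends on $a_-$, so there are arcs of both kinds. An arc of the first kind cuts off an annulus around one of the other three boundary components of the four-holed sphere. This component is not $a_-$, since the annulus would then contain an essential arc of the second kind. So it is a component of $\partial\Sigma$, and the corresponding exponent $n_j$ is $\pm1$. The same holds for arcs of the second kind. Thus $W$ is cyclically reduced and contains both $t$ and $t^{-1}$, contradicting (G2). Hence $m=1$.
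\end{proof}

\begin{thebibliography}{99}

\bibitem{BI} S.~Baader and M.~Ishikawa, \emph{Legendrian graphs and quasipositive diagrams}, Ann. Fac. Sci. Toulouse Math. \textbf{18} (2009).

\bibitem{BaMi} S.~Baader and F.~Misev, \emph{On the stabilisation height of fibre surfaces in $S^3$}, arXiv:1607.00857.

\bibitem{BEV} K.~Baker, J.~Etnyre and J.~Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. \textbf{90} (2012).

\bibitem{Behrstock} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006).

\bibitem{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES \textbf{122} (2015).

\bibitem{BM} J.~Birman and W.~Menasco, \emph{Studying links via closed braids V: the unlink}, Trans. Amer. Math. Soc. \textbf{329} (1992).

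\bibitem{CMZ} M.~Cohen, W.~Metzler and A.~Zimmermann, \emph{What does a basis of $F(a,b)$ look like?}, Math. Ann. \textbf{257} (1981).

\bibitem{CGLS} M.~Culler, C.~Gordon, J.~Luecke and P.~Shalen, \emph{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987).

\bibitem{El90} Y.~Eliashberg, \emph{Filling by holomorphic discs and its applications}, London Math. Soc. Lecture Note Ser. \textbf{151} (1990).

\bibitem{El92} Y.~Eliashberg, \emph{Contact 3-manifolds twenty years since J.~Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992).

\bibitem{Etnyre} J.~Etnyre, \emph{Lectures on open book decompositions and contact structures}, Clay Math. Proc. \textbf{5} (2006).

\bibitem{EH1} J.~Etnyre and K.~Honda, \emph{Knots and contact geometry I: torus knots and the figure eight knot}, J. Symplectic Geom. \textbf{1} (2001).

\bibitem{EH2} J.~Etnyre and K.~Honda, \emph{Cabling and transverse simplicity}, Ann. of Math. \textbf{162} (2005).

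\bibitem{EL} J.~Etnyre and Y.~Li, \emph{The arc complex and contact geometry: non-destabilizable planar open book decompositions of the tight contact 3-sphere}, Int. Math. Res. Not. (2015). Numbering refers to the arXiv version of May 2013.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem{Fiedler} T.~Fiedler, \emph{A small state sum for knots}, Topology \textbf{32} (1993).

\bibitem{GL} C.~Gordon and J.~Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem{Harer} J.~Harer, \emph{How to construct all fibered knots and links}, Topology \textbf{21} (1982).

\bibitem{Hedden} M.~Hedden, \emph{Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant}, J. Knot Theory Ramifications \textbf{19} (2010).

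\bibitem{Klarreich} E.~Klarreich, \emph{The boundary at infinity of the curve complex and the relative Teichm\"uller space}, Groups Geom. Dyn. \textbf{16} (2022).

\bibitem{LS} R.~Lyndon and P.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{Mangahas} J.~Mangahas, \emph{Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. \textbf{19} (2010).

\bibitem{MM1} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves I: hyperbolicity}, Invent. Math. \textbf{138} (1999).

\bibitem{MM2} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem{MeMo} P.~Melvin and H.~Morton, \emph{Fibred knots of genus 2 formed by plumbing Hopf bands}, J. London Math. Soc. \textbf{34} (1986).

\bibitem{Moser} L.~Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. \textbf{38} (1971).

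\bibitem{Waldhausen} F.~Waldhausen, \emph{\"Uber Involutionen der 3-Sph\"are}, Topology \textbf{8} (1969).

\end{thebibliography}

\end{document}
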